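\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\CB}{\mathcal B}
\newcommand{\Hk}{H^{\natural k}}
\newcommand{\hE}{\hat E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[The supertrace formula via the linearized flow]{The supertrace
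formula for iterated Floer homology via the linearized flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the \c{C}ineli--Ginzburg formula for the
supertrace of the time shift on the filtered Floer homology of an
iterated Hamiltonian. Along an iterated orbit, we deform the time
shift into a fiberwise reflection, whose effect on orientations is
evident. The argument uses no rotation-invariant Cauchy--Riemann
operators, branched covers or representation theory, and it also gives
the local and equivariant formulas. It shows, in addition, that the
filtered formula needs an extra term when the fundamental group has
torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Introduction}
A one-periodic Hamiltonian $H$ can be regarded as a $k$-periodic
Hamiltonian $\Hk$. The time shift $t\mapsto t+1$ then induces an
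automorphism $g$ of the filtered Floer homology of $\Hk$; see
\cite{PS}. \c{C}ineli and Ginzburg \cite{CG} identified the supertrace
of $g$ with the Euler characteristic of the filtered Floer homology of
$H$. The purpose of this note is to simplify their proof.

On the chain level only the iterates $x^k$ of one-periodic orbits
contribute to the supertrace, so the substance of the theorem is the
sign with which the time shift acts on the orientation of $x^k$. We
find this sign by a deformation. The linearized flow joins the time
shift to the return map $P$ of $x$. In turn, $P$ can be joined to the
reflection which is $-I$ on the part of $x^*TM$ where $P$ has negative
real eigenvalues and $I$ on the rest. Finally, $-I$ acts on the
determinant line of any Fredholm operator by the parity of the index.

\subsection{Main results}

\subsubsection{The filtered formula}
Let $(M^{2n},\omega)$ be closed and symplectically aspherical, let
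$H\colon \R/\Z\times M\to\R$ be a Hamiltonian with time-one map
$\varphi_H$, and let $\F$ be a field. Fix $k\geq1$ and $a<b$ such that
$ka$ and $kb$ lie outside the action spectrum $\CS(\Hk)$. As in
\cite{CG}, Floer complexes are generated by contractible orbits. We
write $\str(g)$ for the alternating sum of the traces of $g$ on the
spaces $\HF_i^{(ka,\,kb)}(\Hk;\F)$.

A non-contractible loop may have a contractible iterate. Let $Z$ be
the set of points $x(0)$, where $x$ is a non-contractible one-periodic
orbit such that $x^k$ is contractible and has action in $(ka,\,kb)$.
This set is open and closed in the fixed point set of $\varphi_H$, and
we denote its total Lefschetz index by $L$.

\begin{Theorem}[Filtered Supertrace Formula]
\label{thm:main}
In the field $\F$,
\[
\str(g)=\chi\big(\HF_*^{(a,\,b)}(H;\F)\big)+(-1)^nL.
\]
In particular,
\begin{equation}
\label{eq:CG}
\str(g)=\chi\big(\HF_*^{(a,\,b)}(H;\F)\big)
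\end{equation}
whenever $Z$ is empty, for instance when $\pi_1(M)$ has no non-trivial
element of order dividing $k$.
\end{Theorem}

\begin{Remark}
Theorem 1.1 of \cite{CG} is the identity \eqref{eq:CG}, stated with no
condition on $Z$. The proof there tacitly takes $x$ to be contractible
when $x^k$ is. By Theorem \ref{thm:main}, \eqref{eq:CG} holds exactly
when $L$ vanishes in $\F$, and in Section \ref{sec:example} we give an
example where it fails. Thus the term $L$ is a necessary correction
rather than a limitation of our method. It can be absorbed into $\chi$
by counting on the right all orbits $x$ with $x^k$ contractible,
assigning to $x$ the action of $x^k$ divided by $k$.
\end{Remark}

No correction appears in the local version, \cite[Cor.\ 1.3]{CG}.

\begin{Corollary}
\label{cor:local}
Let $x$ be a one-periodic orbit of a Hamiltonian on any symplectic
manifold $M^{2n}$, and assume that $x^k$ is isolated. Then the
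supertrace of $g$ on the local Floer homology $\HF_*(x^k;\F)$ is
$(-1)^n$ times the Lefschetz index of $x(0)$.
\end{Corollary}

\subsubsection{The equivariant formula}
The same sign calculation gives \cite[Thm.\ 1.6]{CG}. Let a finite
cyclic group $G$ with generator $\gamma$ act symplectically on a
closed symplectically aspherical manifold $M$, preserving every $H_t$.
Then $\gamma$ acts on $\HF_*^{(a,\,b)}(H;\F)$ for
$a,b\notin\CS(H)$. Let $C_j$ be the components of the fixed point set
$M^G$.

\begin{Theorem}[Equivariant Supertrace Formula]
\label{thm:equiv}
Suppose that the one-periodic orbits in $M^G$ which are contractible
in $M$ are contractible in $M^G$. Then, in $\F$,
\[
\str(\gamma)=\sum_j(-1)^{\codim C_j/2}\,
\chi\big(\HF_*^{(a,\,b)}(H|_{C_j};\F)\big).
\]
\end{Theorem}

The local Smith inequalities of \cite{CG} are independent of these
formulas and are not considered here.

\subsubsection{Comparison with earlier work}
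The sign of the time shift is familiar from the distinction between
good and bad orbits in symplectic field theory. It is stated for $k=2$
in \cite[Sect.\ 1.8.4]{EGH}, in terms of the negative eigenvalues of
the return map, and proved in general by Bourgeois and Mohnke
\cite[Thm.\ 3]{BM}. The proof in \cite[Prop.\ 3.4]{CG} follows their
method. One chooses a $\Z_k$-invariant Cauchy--Riemann operator on the
plane for $x^k$ and decomposes its kernel and cokernel into
irreducible representations. One then identifies the invariant parts
with the kernel and cokernel of an operator for $x$, which amounts to
comparing solutions across the branched cover $z\mapsto z^k$. The
argument in \cite{CG} also uses transversality within the class of
almost complex structures that are one-periodic near the orbits.

We keep from \cite{CG} the passage to the chain level, but need none
of these steps. Any regular Floer data will do, no operator is
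attached to $x$ in the sign calculation, and the relation
$g^k=\mathrm{id}$ is never used. The only analysis involved is that
which goes into defining the graded, oriented Floer complex and its
continuation maps. In particular, the Bourgeois--Mohnke sign rule is
reproved, as Proposition \ref{prop:shift}, rather than quoted.

The ingredients have precedents. The first half of our deformation is
a linear counterpart of the relation, due to Polterovich and Shelukhin
\cite[Sect.\ 3]{PS}, between loop rotation and conjugation by
$\varphi_H$. The second half is the factorization behind the real form
of Floquet's theorem. Homotopy invariance of signs, their behavior
under direct sums and the sign of $-I$ are standard, and are used in
\cite[Sect.\ 2.2.2]{CG} for finite groups acting fiberwise. The point
here is to apply them to the return map, which usually has infinite
order. A different, unfiltered supertrace identity for commuting
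symplectomorphisms is due to Tonkonog \cite{To}.

\section{Preliminaries}

This section recalls standard definitions; see \cite{Sa} for Floer
homology and \cite{Ab,FH} for orientations.

\subsection{Conventions and notation}
We use the conventions of \cite{CG}. Symplectic asphericity means that
$\omega$ and $c_1(TM)$ vanish on $\pi_2(M)$. The Hamiltonian vector
field is given by $i_{X_H}\omega=-dH$, and a loop $x$ bounding a disk
$u$ has action $-\int_u\omega+\int H_t(x(t))\,dt$. For contractible
$x$, the action of $x^k$ is $k$ times that of $x$.

For a real linear map $Q$ without the eigenvalue $1$, set
\[
\eps(Q)=\operatorname{sign}\det(I-Q)
=(-1)^{\#\{\text{eigenvalues of $Q$ in $(1,\infty)$}\}},
\]
counting with algebraic multiplicity. If $Q$ is the linearized return
map of a non-degenerate orbit $y$, then $\eps(Q)$ is its Lefschetz
index, and the Conley--Zehnder index $\mu(y)$ satisfies
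\begin{equation}
\label{eq:parity}
(-1)^{\mu(y)}=(-1)^n\eps(Q);
\end{equation}
see \cite[Sect.\ 2.4]{Sa}.

\subsection{Orientations and continuation}

\subsubsection{Orientations}
Let $y$ be a non-degenerate contractible $k$-periodic orbit. The
symplectic vector bundle $E=y^*TM$ over $\R/k\Z$ has a connection
$\nabla$ whose parallel transport $T_\tau\colon E_t\to E_{t+\tau}$ is
the linearized flow. Its monodromy is $Q=T_k$.

Give $\C$ a cylindrical end by writing $z=e^{-2\pi(s+it)/k}$ for
$s\leq0$. A capping of $y$ extends the pull-back of $E$ from this end
to a symplectic vector bundle $\hE\to\C$. Consider the pairs $(J,D)$,
where $J$ is a compatible complex structure on $\hE$ and $D$ is a real
linear Cauchy--Riemann operator on $(\hE,J)$, such that near infinity
$J=J_t$ and $D=\partial_s+J_t\nabla_t$. Each $D$ is Fredholm from
$W^{1,p}$ to $L^p$, $p>2$, of index $n-\mu(y)$; see \cite{Sc}. Hence
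\begin{equation}
\label{eq:index}
(-1)^{\ind D}=\eps(Q).
\end{equation}
This holds for any symplectic vector bundle with connection over the
circle such that $\det(I-Q)\neq0$, and for any extension to $\C$.

The pairs $(J,D)$ form a contractible space $\CB$. An
\emph{orientation} of $y$ is an orientation of the line bundle
$\det D$ over $\CB$. This notion is independent of the capping.
Indeed, the extensions given by two cappings are isomorphic relative
to the end because $c_1|_{\pi_2(M)}=0$, and the isomorphism is unique
up to homotopy because $\pi_2(\Sp(2n))=0$. The Floer complex is
generated by oriented orbits, a change of orientation changing the
sign of the generator. The sign of a Floer trajectory is obtained by
gluing its linearized operator to $D$.

\subsubsection{Signs of symmetries}
A \emph{symmetry} of $E$ is a bundle automorphism $F$ which covers a
rotation of the circle and preserves $\omega$, $\nabla$ and the
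homotopy class of trivializations determined by $\hE$. It extends to a
symplectic automorphism $\hat F$ of $\hE$ covering a rotation of $\C$,
uniquely up to homotopy since $\pi_2(\Sp(2n))=0$. The map $\hat F$
acts on $\CB$ and on the determinant bundle, and we set $\sgn(F)=\pm1$
according to whether it preserves or reverses the orientation. Two
properties follow from the definition.
\begin{itemize}
\item[(S1)] The sign is constant along a path of symmetries, since the
path can be extended to a path of maps $\hat F$.
\item[(S2)] If $\hat F$ fixes a pair $(J,D)$, then $\sgn(F)$ is the
sign of its action on $\det D$.
\end{itemize}
Note that the condition on trivializations holds along a whole path
once it holds at one point.

\subsubsection{Continuation}
Let $C$ be the continuation map of a regular homotopy $J_{s,t}$ of
almost complex structures, with the Hamiltonian kept fixed. Then
\begin{equation}
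\label{eq:cont}
C(y)=y+(\text{orbits of strictly smaller action}).
\end{equation}
Indeed, the energy of a solution equals the drop in action, so only
the stationary solution $u(s,t)=y(t)$ fails to lower the action. Its
linearization $\partial_s+J_{s,t}\nabla_t$ has index zero. It is
invertible for every $J_{s,t}$, since an element $\xi$ of the kernel
satisfies
$\|\partial_s\xi\|^2_{L^2}=\iint\omega(\partial_s\xi,\nabla_t\xi)=0$
by Stokes' theorem. We may therefore compute the sign of $u$ after
deforming $J_{s,t}$ to an $s$-independent family, and then it is $+1$.

\section{The time shift and its supertrace}

\subsection{Definition of the map}
\label{sec:def}
Assume first that $\Hk$ is non-degenerate, and let $J_t$ be any
regular $k$-periodic almost complex structure. Shifting time in orbits
and Floer trajectories, and rotating the orientation data accordingly,
gives an isomorphism of complexes
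\[
R\colon \CF_*^{(ka,\,kb)}(\Hk,J_t)\to\CF_*^{(ka,\,kb)}(\Hk,J_{t+1}),
\qquad y\mapsto\pm\, y(\cdot+1),
\]
which preserves the action. By definition, $g$ is induced by $CR$,
where $C$ is a continuation map from $J_{t+1}$ back to $J_t$. This is
the definition in \cite[Sect.\ 3.1]{CG}, where particular choices of
$J_t$ and of points in $\CB$ are made; cf.\ \cite[Rmk.\ 3.3]{CG}. If
$\Hk$ is degenerate, one first replaces $H$ by a $C^2$-close
one-periodic Hamiltonian whose $k$th iterate is non-degenerate.

The shift fixes a loop $y$ exactly when $y=x^k$ for a one-periodic
orbit $x$. In this case $E_{t+1}$ and $E_t$ are both equal to
$T_{x(t)}M$. The identity maps $E_{t+1}\to E_t$ form a symmetry of
$E$, which we also call $R$, and in the Floer complex
$R(x^k)=\sgn(R)\,x^k$.

\subsection{Deformation to a reflection -- Proof of Theorem
\ref{thm:main}}
Let $B$ be a symmetry of $E=y^*TM$ covering the identity. Write
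$E=E_+\oplus E_-$, where $E_-$ is the sum of the generalized
eigenspaces of $B$ with negative real eigenvalues and $E_+$
corresponds to all other eigenvalues. Both summands are preserved by
parallel transport, because $B$ commutes with it. They are
$\omega$-orthogonal, and hence symplectic, because the generalized
eigenspaces for $\lambda$ and $\lambda'$ are $\omega$-orthogonal
unless $\lambda\lambda'=1$.

\begin{Lemma}
\label{lem:reflection}
We have $(-1)^{\mu(y)}\sgn(B)=(-1)^n\eps(Q|_{E_+})$.
\end{Lemma}

\begin{proof}
Let $\sigma=I\oplus(-I)$ on $E_+\oplus E_-$. Then $\sigma B$ has no
eigenvalues in $(-\infty,0]$, so its principal powers
$(\sigma B)^\tau$ are defined. They are real and symplectic, since
$\lambda\mapsto\lambda^\tau$ commutes with conjugation and inversion,
and they commute with parallel transport. Thus
$\sigma(\sigma B)^\tau$, $0\leq\tau\leq1$, is a path of symmetries
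from $\sigma$ to $B$, and $\sgn(B)=\sgn(\sigma)$ by (S1).

The splitting extends to $\hE=\hE_+\oplus\hE_-$. To see this,
trivialize $E_+$ and $E_-$, and twist the trivialization of a non-zero
summand so that the sum lies in the homotopy class determined by
$\hE$. Choose a split pair $(J,D)$, with $D=D_+\oplus D_-$. The
extension $I\oplus(-I)$ of $\sigma$ fixes this pair. It acts as $I$ on
the kernel and cokernel of $D_+$ and as $-I$ on those of $D_-$. By
(S2) and \eqref{eq:index},
\[
\sgn(\sigma)=(-1)^{\ind D_-}=\eps(Q|_{E_-}).
\]
Multiplying by \eqref{eq:parity} gives the lemma.
\end{proof}

\begin{Proposition}
\label{prop:shift}
Let $x$ be a one-periodic orbit with linearized return map $P$, such
that $x^k$ is contractible and non-degenerate. Then
\[
(-1)^{\mu(x^k)}\sgn(R)=(-1)^n\eps(P).
\]
\end{Proposition}

\begin{proof}
The symmetries $RT_\tau$, $0\leq\tau\leq1$, join $R$ to $RT_1$. The
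latter covers the identity, and on each fiber it is the return map $P$
of $x$. By (S1) and Lemma \ref{lem:reflection} with $B=P$ and $Q=P^k$,
the left-hand side equals $(-1)^n\eps(P^k|_{E_+})$. Now
\[
\det\big(I-P^k|_{E_+}\big)=\prod(1-\lambda^k),
\]
where $\lambda$ runs over the eigenvalues of $P$ outside
$(-\infty,0)$. A pair of conjugate non-real eigenvalues contributes
$|1-\lambda^k|^2>0$. A positive eigenvalue contributes a negative
factor exactly when $\lambda>1$. Hence $\eps(P^k|_{E_+})=\eps(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $k\CS(H)\subset\CS(\Hk)$, the numbers $a$ and $b$ are not in
$\CS(H)$. The small perturbation in Section \ref{sec:def} therefore
does not change $\HF_*^{(a,\,b)}(H;\F)$. Nor does it change $L$, by
the homotopy invariance of the Lefschetz index. So we may assume that
$\Hk$, and hence $H$, is non-degenerate.

Over a field, the supertrace on homology equals the supertrace on
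chains. By \eqref{eq:cont}, the matrices of $CR$ and $R$ have the same
diagonal. Hence, by Proposition~\ref{prop:shift},
\begin{equation}
\label{eq:sum}
\str(g)=(-1)^n\sum_x\eps\big(D\varphi_H(x(0))\big),
\end{equation}
where $x$ runs over the one-periodic orbits such that $x^k$ is
contractible with action in $(ka,\,kb)$. The contractible $x$ among
them are the generators of $\CF_*^{(a,\,b)}(H)$, and by
\eqref{eq:parity} they contribute its Euler characteristic. The others
contribute $(-1)^nL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
The local complex is generated by the $k$-periodic orbits near $x^k$
of a small one-periodic perturbation. Here a trivialization of $TM$
along $x$ takes the place of cappings in defining $\hE$, and actions
are measured relative to $x^k$. The same argument gives
\eqref{eq:sum}, with the sum taken over the one-periodic orbits of the
perturbation near $x$. That sum is the Lefschetz index of $x(0)$.
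\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}
Assume first that $H$ is non-degenerate. The action of $\gamma$ on
homology is induced by the push-forward $x\mapsto\pm\gamma(x)$,
followed by a continuation map in $J$. By \eqref{eq:cont}, only the
generators $x$ lying in some $C_j$ contribute to the supertrace. By
hypothesis, these are the generators of the complexes
$\CF_*^{(a,\,b)}(H|_{C_j})$. Lemma \ref{lem:reflection} with
$B=D\gamma$ shows that such an orbit contributes
$(-1)^n\eps(Q|_{E_+})$.

Since $B$ has finite order, $E_+=x^*TC_j\oplus E'$, where $B$ has no
real eigenvalues on $E'$. A generalized eigenspace of $Q|_{E'}$ with a
real eigenvalue is $B$-invariant, and is therefore even-dimensional.
Thus $\eps(Q|_{E'})=1$, and the contribution of $x$ is
$(-1)^n\eps(Q|_{TC_j})$. By \eqref{eq:parity} applied in $C_j$, this
is $(-1)^{\codim C_j/2}$ times the contribution of $x$ to the Euler
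characteristic for $H|_{C_j}$, as required.

For degenerate $H$, the action is defined through a small invariant
non-degenerate perturbation, which preserves the hypothesis and the
right-hand side. For completeness, we recall why one exists. Go
through the subgroups $K\subset G$ in order of decreasing size, and
suppose that the orbits with stabilizer larger than $K$ are already
non-degenerate. The orbits with stabilizer $K$ then fill a compact
subset of the part of $M^K$ on which $G/K$ acts freely. A generic
perturbation on the quotient, lifted and extended invariantly, makes
them non-degenerate within $M^K$. Next fix an invariant compatible $J$
and add $\delta\rho$ to $H$, where $\rho$ is invariant and equals half
the squared distance to $M^K$ near $M^K$. This preserves the flow on
$M^K$ and shifts the normal part of $J\nabla_t$ by $\pm\delta$ along
each of the finitely many orbits there. That operator has discrete
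spectrum, so it becomes invertible for small $\delta\neq0$. \qed

\section{Torsion classes -- An example with \texorpdfstring{$L\neq0$}{non-zero L}}
\label{sec:example}

This section is not used in the proofs above. It shows that the term
$L$ cannot be dropped. Torsion is known to occur in $\pi_1(M)$ when
$\omega|_{\pi_2(M)}=0$; see \cite{KRT}. Since we also need
$c_1|_{\pi_2(M)}=0$, we use a variant of the classical Godeaux--Serre
construction.

Let $A=\C^3/\Lambda$ be an abelian threefold, and let $M$ be a generic
hyperplane section of the projective variety $A/\{\pm1\}$. By
Bertini's theorem, $M$ is smooth and misses the finitely many singular
points. Its preimage $X\subset A$ is a smooth ample divisor and an
unramified double cover of $M$. By the Lefschetz hyperplane theorem,
$X$ is connected and $\pi_1(X)=\Lambda$. The preimage of $X$ in $\C^3$
is thus the universal cover of $M$, and
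$\pi_1(M)=\Lambda\rtimes\{\pm1\}$ has an element of order two. A flat
K\"ahler form on $A$ induces a symplectic form $\omega$ on $M$. The
pull-backs of $[\omega]$ and $c_1(TM)$ to $X$ are restrictions of
classes on $A$, the latter by adjunction. Since $\pi_2(A)=0$, the
manifold $M$ is symplectically aspherical.

Take a smooth loop $x$ representing an element of order two. By
prescribing the $2$-jet of $H_t$ at $x(t)$, choose $H$ so that $x$ is
a one-periodic orbit and $x^2$ is non-degenerate. After a small
perturbation, under which $x$ persists, $H^{\natural2}$ is
non-degenerate. Now add to $H$ a small multiple of a function on
$\R/\Z\times M$ which equals $1$ near the graph of $x$ and $0$ near
the graphs of all other two-periodic orbits. This leaves the set of
two-periodic orbits unchanged and shifts the action of $x^2$ alone. We
can therefore arrange that, for some $a<b$, the orbit $x^2$ is the
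only generator of $\CF_*^{(2a,\,2b)}(H^{\natural2})$.

Then $\str(g)=\pm1$. On the other hand, $\CF_*^{(a,\,b)}(H)=0$, since
the second iterate of a generator would have to be $x^2$, and $x$ is
not contractible. So \eqref{eq:CG} fails for $k=2$ over every field.

\end{document}
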